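\documentclass[a4paper]{article}

\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\X}{\mathbb{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bchi}{\overline{\chi}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{example}[definition]{Example}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\title{Coloring rules on hypergraphs: the exact range of the reciprocity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In arXiv:1806.08546 Aval, Karaboghossian and Tanasa prove a reciprocity theorem for the colorings of a hypergraph in which each edge has a single vertex of maximal color. We replace this condition by arbitrary rules on the relative order of the colors in an edge, and we determine exactly when the theorem survives. It holds, again in terms of acyclic orientations, when all the rules are disjoint unions of antimatroid cones, or when all their mirror images are. For every other set of rules and every $n\geq 1$, some hypergraph, whose edges may repeat a vertex, has a value of the wrong sign at $-n$. For rules closed under refinement, a hypergraph without repeated vertices already fails at $-1$. Finally, we list the admissible rules that treat all the vertices of an edge alike.
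\end{abstract}

\section{Introduction}

A reciprocity theorem gives a meaning to the values of a counting polynomial at negative integers. The model is Stanley's theorem on the chromatic polynomial of a graph \cite{Sta}, which Aval, Karaboghossian and Tanasa extended to hypergraphs \cite[Theorems 18 and 24]{AKT}. They showed that the basic invariant of the Hopf monoid of hypergraphs of \cite{AA} counts the colorings with a single maximal vertex in each edge. They also showed that its value at $-n$, multiplied by $(-1)^{|I|}$ where $I$ is the vertex set, counts the compatible pairs of acyclic orientations and colorings with $n$ colors. This result can be read on the normal fan of a generalized permutahedron \cite{BJR}, \cite{AA}. It has been extended to all characters by Karaboghossian \cite{Kar} and to faces of all dimensions by Rehberg \cite{Reh}. In all these works the colorings are sorted into convex cones. A reciprocity theorem for a non convex cone, that of a single antimatroid, is due to Edelman and Jamison \cite[Theorem 4.7]{EJ} (see \cite{Whi} and \cite{Ma} for the corresponding Hopf monoids). On the other hand, the usual chromatic polynomials of hypergraphs have real zeros dense in the whole line \cite{ZD} and obey no such sign law. To our knowledge, the border between the two behaviors has not been located before.

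In this paper we locate it, among all the conditions that depend on the relative order of the colors in an edge. We first extend the theorem of \cite{AKT} to a class of rules which we call ascending, and to their mirror images (Theorem \ref{recip}). These rules need not come from polytopes or from convex cones. We then prove our main result: the theorem extends to no other set of rules, since even the sign predicted by reciprocity fails (Theorem \ref{main}). The criterion can be checked by a finite list of local conditions. We end with the case of symmetric rules (Corollary \ref{sym}), and with an example showing that the hypotheses of the converse are needed (Proposition \ref{exotic}).

Several ideas are borrowed. Theorem \ref{recip} is obtained by summing the Edelman--Jamison reciprocity over orientations; the substance of the paper is the converse. Our rules are the temporal relations of Bodirsky and K\'ara \cite{BK}, who classified them for the complexity of satisfiability. Negative values are treated as Euler characteristics, as in \cite{HMY}. Gadgets are used as in the study of the sign of the Tutte polynomial \cite{JS}, \cite{GJ}, and their algebra is used in the spirit of \cite{Lov}. The local conditions are modeled on the square and hexagon axioms for convex rank tests \cite{MPSSW}.

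\section{Definitions and reminders}

\subsection{Coloring rules}

We write $[n]=\{1,\dots,n\}$, and $[\,\cdot\,]$ also denotes the truth value of a statement. A \textit{composition} $F=(F_1,\dots,F_l)$ of a finite set $V$ is an ordered partition of $V$ into $l=l(F)$ non empty parts. A \textit{refinement} of $F$ is obtained by replacing each part by a composition of that part. A \textit{word} is a composition into singletons, and a \textit{wall} is a composition of length $|V|-1$. We put the non singleton parts between parentheses, so that the wall $\alpha(xy)\beta$ is refined by the words $\alpha xy\beta$ and $\alpha yx\beta$. The \textit{type} of a coloring $c:V\to\mathbb{R}$ is the composition that lists its color classes by increasing color.

\begin{definition}
A \textit{rule} on $V$ is a set $R$ of compositions of $V$. Its \textit{arity} is $|V|$, and we usually take $V=[k]$. We also write $R(c_1,\dots,c_k)$ for the function equal to $1$ if the type of $c$ is in $R$ and to $0$ otherwise. A rule is
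\begin{itemize}
\item \textit{open} if it is closed under refinement,
\item \textit{symmetric} if it is invariant under the permutations of $V$,
\item \textit{unordered} if it is invariant under reordering the parts of a composition.
\end{itemize}
The \textit{reverse} of a rule is obtained by reading its compositions backwards.
\end{definition}

We denote by $\neq$ and $<$ the rules $[c_1\neq c_2]$ and $[c_1<c_2]$.

\begin{definition}
Let $\Gamma$ be a set of rules. A \textit{$\Gamma$-hypergraph} $H$ over a finite set $I$ is a finite family of \textit{edges} $(R;v_1,\dots,v_k)$, where $R\in\Gamma$ has arity $k$ and $v_i\in I$. It is \textit{loopless} if no edge repeats a vertex. A coloring $c$ of $I$ is \textit{proper} if $R(c(v_1),\dots,c(v_k))=1$ for every edge. We denote by $\Phi_H$ the indicator function of proper colorings and by $\chi(H)(n)$ the number of proper colorings $I\to[n]$.
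\end{definition}

We have $\chi(H)(n)=\sum_F\binom{n}{l(F)}$, where $F$ runs over the types of proper colorings. Hence $\chi(H)$ is a polynomial, and we set
$$\bchi(H)(n)=(-1)^{|I|}\chi(H)(-n).$$

\begin{definition}
Let $n\geq1$. We say that $\Gamma$ is \textit{$n$-positive} if $\bchi(H)(n)\geq 0$ for every $\Gamma$-hypergraph $H$. It is \textit{$n$-positive without loops} if this holds for every loopless $\Gamma$-hypergraph.
\end{definition}

Positivity is the least that one can ask of a reciprocity theorem: without it, $\bchi(H)(n)$ counts nothing.

\begin{example}\label{max}
Let $M_k$ be the rule ``the last part is a singleton''. For a loopless hypergraph with these rules, $\chi(H)$ is the basic invariant of \cite{AKT}. The edge $(M_3;u,u,v)$ means $c(u)<c(v)$, so that with loops we also obtain the strict order polynomials of posets.
\end{example}

\subsection{Precedence systems}

\begin{definition}
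A \textit{precedence system} $\U$ on $V$ gives, for each $v\in V$, a family of subsets of $V$ which is closed under taking supersets. These subsets are said to \textit{release} $v$. The \textit{cone} $K(\U)$ is the set of compositions in which every $v$ is released by the union of the parts preceding its own. The system is \textit{acyclic} if $K(\U)\neq\emptyset$.

A coloring is \textit{strictly compatible} with $\U$ if its type is in $K(\U)$. It is \textit{compatible} with $\U$ if its type is refined by some word of $K(\U)$.
\end{definition}

A cone is open. Moreover, since any element can be placed first in its part,
\begin{equation}\label{words}
F\in K(\U)\iff\text{all the words refining $F$ are in $K(\U)$.}
\end{equation}
The words of a non empty cone are the basic words of an antimatroid \cite{KLS}, but we will only need the following fact.

\begin{lemma}\label{front}
If $v$ begins some word of $K(\U)$, then moving $v$ to the left in a word of $K(\U)$ gives a word of $K(\U)$. Any two words of $K(\U)$ are joined by adjacent transpositions inside $K(\U)$. If both begin with $v$, these transpositions can be chosen so as not to move $v$.
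\end{lemma}

\begin{proof}
The empty set releases $v$, and the other letters can only gain predecessors. This proves the first claim. The words $\beta$ with $v\beta\in K(\U)$ are the words of the system on $V\setminus v$ in which $X$ releases $w$ when $X\cup v$ releases $w$ in $\U$. The other claims follow by induction on $|V|$, after moving the first letter of one word to the front of the other.
\end{proof}

\begin{definition}
A rule is \textit{ascending} if it is a disjoint union of non empty cones $K(\U)$; we always fix such a decomposition. It is \textit{descending} if its reverse is ascending. A set of rules is ascending (resp.\ descending) if all its elements are.
\end{definition}

The colorings which increase strictly along a given poset form a cone: a set releases $v$ when it contains all the elements below $v$. Disjoint unions of such \textit{poset cones} are both ascending and descending. This is the case of the empty rule, the full rule, $<$, $\neq$ and $M_k$.

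\section{Reciprocity theorem for ascending rules}

\begin{definition}
Let $\Gamma$ be ascending and let $H$ be a $\Gamma$-hypergraph over $I$. An \textit{orientation} $f$ of $H$ chooses, for each edge $e=(R;v_1,\dots,v_k)$, one of the cones $K(\U^e)$ of $R$. It defines a precedence system $\U^f$ on $I$: a set $X$ releases $v$ if, for every edge $e$ and every $i$ with $v_i=v$, the set $\{j\,|\,v_j\in X\}$ releases $i$ in $\U^e$. The terms \textit{acyclic}, \textit{compatible} and \textit{strictly compatible} applied to $f$ refer to $\U^f$.
\end{definition}

\begin{theorem}[Reciprocity theorem]\label{recip}
Let $\Gamma$ be ascending and let $H$ be a $\Gamma$-hypergraph over $I$. Then $\chi(H)(n)$ is the number of strictly compatible pairs of acyclic orientations and colorings with $[n]$, and $(-1)^{|I|}\chi(H)(-n)$ is the number of compatible such pairs. In particular, $\bchi(H)(1)$ is the number of acyclic orientations. The same holds for descending $\Gamma$ after reversing the order of the colors.
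\end{theorem}

\begin{proof}
A coloring is strictly compatible with $f$ exactly when it lies, on each edge, in the cone chosen by $f$. The cones of a rule being disjoint, a proper coloring is strictly compatible with exactly one orientation. This gives the first claim, and it remains to treat one system $\U=\U^f$.

Define two matrices $A$ and $B$ with entries in $\{0,1\}$, indexed by the subsets of $I$ and vanishing unless $X\subseteq Y$. We set $A(X,Y)=1$ if $X$ releases every element of $Y\setminus X$. We set $B(X,Y)=1$ if $Y\setminus X$ can be listed as $y_1,\dots,y_m$ so that $X\cup\{y_1,\dots,y_{i-1}\}$ releases $y_i$ for all $i$. Then $A^n(\emptyset,I)$ and $B^n(\emptyset,I)$ count respectively the strictly compatible and the compatible colorings with $[n]$. Since $A-\mathrm{Id}$ is nilpotent, $A^n=\sum_j\binom nj(A-\mathrm{Id})^j$ for all $n\in\mathbb{Z}$. It is therefore enough to prove that
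$$A^{-1}(X,Y)=(-1)^{|Y\setminus X|}B(X,Y).$$
Let $X\subsetneq Y$ and let $S$ be the set of elements of $Y\setminus X$ released by $X$. For $T\subseteq S$ we have $B(X\cup T,Y)=B(X,Y)$, as one sees by deleting $T$ from a listing or by prefixing $T$ to one. Hence
$$\sum_Z A(X,Z)(-1)^{|Y\setminus Z|}B(Z,Y)=(-1)^{|Y\setminus X|}B(X,Y)\sum_{T\subseteq S}(-1)^{|T|}.$$
This is zero, because $B(X,Y)=1$ implies $S\neq\emptyset$. For $X=Y$ the sum is $1$.
\end{proof}

\begin{example}
The cones of $M_k$ correspond to the choice of the maximal vertex. For an acyclic orientation, ties can be broken by a linear extension, so compatibility means that the chosen vertex of each edge has maximal color. We recover \cite[Theorem 24]{AKT}. More generally, the generic directions of a generalized permutahedron form a disjoint union of poset cones, which gives the reciprocity theorem of \cite{BJR} and \cite{AA} for its basic invariant.

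Now give each edge a root, and ask that the color of the root differ from the least color of the other vertices. For two vertices this is the rule $\neq$. In general it is the union of the cones $c_1<\min(c_2,\dots,c_k)$ and $c_1>\min(c_2,\dots,c_k)$, and the second one is not convex for $k\geq3$. Theorem \ref{recip} applies to any mixture of such edges with those of Example \ref{max}.
\end{example}

\section{Classification of the rules with a reciprocity theorem}

We now prove the converse. We first show how to build new positive rules from given ones. We then use this to adjoin the rules $\neq$ and $<$, which lets us examine a rule near any one of its compositions.

\subsection{Euler integration and gadgets}

Fix $n\geq1$ and let $\X=\mathbb{R}\setminus[n-1]$, a union of $n$ open intervals. For a finite set $B$, two points of $\X^B$ are in the same \textit{cell} if they have the same type and their corresponding coordinates lie in the same intervals. We only consider real functions that are constant on cells, and we set
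$$\langle\varphi\rangle=\sum_{\text{cells }\sigma}(-1)^{|B|-l(\sigma)}\varphi(\sigma),$$
where $l(\sigma)$ is the length of the type of $\sigma$. There are $\binom{n+l-1}{l}=(-1)^l\binom{-n}{l}$ cells of a given type of length $l$. Hence
\begin{equation}\label{euler}
\bchi(H)(n)=\langle\Phi_H\rangle .
\end{equation}

Let $w\in B$. The values of the other coordinates cut $\X$ into points and open intervals. We denote by $\int_w\varphi$ the sum of the values of $\varphi$ for $w$ in these intervals, minus the sum of its values at these points. Cutting at further points does not change the result. A point has integral $-1$, and the integral of an open set is its number of components. Integrating over a set $W$ of variables, in any order, gives the signed sum over the cells that project to a given cell of $\X^{B\setminus W}$. In particular $\int_B\varphi=\langle\varphi\rangle$. When $n=1$, cells are just compositions and functions of one variable are constant. A function $g(x,y)$ then has three values $g_<$, $g_=$ and $g_>$.

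Suppose that $\Gamma$ is $n$-positive without loops. A \textit{gadget} on $B$ is a function $\int_{I\setminus B}\Phi_H$, where $H$ is a loopless $\Gamma$-hypergraph over a set $I\supseteq B$. Let $\C(B)$ be the closed convex cone generated by the gadgets on $B$, and let $\A(B)$ be its linear span; both lie in a space of finite dimension. A non empty union of cells $E$ is \textit{available} if $\one_E\in\C(B)$.

\begin{lemma}\label{cone}
The sets $\C(B)$ contain $1$. They are stable under products, integration, renaming of variables and addition of dummy variables. Furthermore:
\begin{enumerate}
\item $\langle\varphi\rangle\geq0$ for all $\varphi\in\C(B)$.
\item If $E$ is available and $\varphi\in\C(B)$, the subset of $E$ where $\varphi_{|E}$ is maximal is available.
\item If all the points of an available set induce the same partition of $B$ by equality of coordinates, then this partition has only singletons.
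\item If $n=1$, no positive $g\in\C(\{x,y\})$ satisfies $g_=^2>g_<g_>$. In particular, if $g\in\C(\{x,y\})$ attains its maximum at $x=y$, then $g$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
For gadgets, stability is clear (for products, glue two hypergraphs along $B$), and point 1 is \eqref{euler}. Both extend to $\C$ by linearity and continuity.

For point 2, add a constant to make $\varphi$ positive and take the limit of $(\one_E\varphi/\max_E\varphi)^m$ as $m\to\infty$.

For point 3, suppose that $x=y$ on $E$. All the cells of $E$ have the same length, so $\langle\one_E\rangle\neq0$. Multiply $\one_E$ by the copy of itself in which $x$ is replaced by a new variable $x'$. We get the indicator function of $E\cap\{x'=x\}$, whose integral is $-\langle\one_E\rangle$. One of these two integrals contradicts point 1.

For point 4, the function $g(x,y)g(y,x)$ would be maximal exactly on $x=y$, contradicting points 2 and 3. The last claim follows by adding a constant to $g$.
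\end{proof}

\subsection{Comparing two colors}

\begin{lemma}\label{neq}
Let $\Gamma$ be $1$-positive without loops, with a rule that is neither empty nor full. Then $\{x\neq y\}$ is available for $n=1$.
\end{lemma}

\begin{proof}
Suppose first that some $g\in\C(\{x,y\})$ is not constant. By Lemma \ref{cone}, its maximum is not attained at $x=y$, so one of $\{x\neq y\}$, $\{x<y\}$ and $\{x>y\}$ is available. Since $[x\neq y]=[x<y]+[y<x]$, we are done.

Suppose now that all the elements of $\C(\{x,y\})$ are constant. Let $\theta\in\A(B)$ and $x,y\in B$. Integrating the other variables gives a constant function of $(x,y)$, so identifying $x$ and $y$ does not change $\langle\theta\rangle$. Start from $\varphi(x_1,\dots,x_m)\psi(y_1,\dots,y_m)$ and identify $x_i$ with $y_i$, one index at a time. All the intermediate functions are in $\A$, and we obtain $\langle\varphi\psi\rangle=\langle\varphi\rangle\langle\psi\rangle$ for all $\varphi,\psi\in\A(B)$.

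Choose $B$ of least size $m$ such that $\A(B)$ contains a non constant function. The algebra $\A(B)$ is spanned by the indicator functions of the blocks of a partition of $\X^B$, with at least two blocks. Since $\langle\cdot\rangle$ is multiplicative and $\langle1\rangle=1$, one block has integral $1$ and the others have integral $0$. This block is then invariant under the permutations of $B$. Its complement $D$ is non empty and invariant, and $\langle\one_D\rangle=0$. By minimality of $m$, each $\int_w\one_D$ is constant, hence zero.

Take a composition in $D$ of maximal length. If it has a non singleton part, choose $w$ in that part. The corresponding fiber of $D$ contains a point and no interval, so its integral is negative. Hence $D$ contains a word, and by invariance all the words. But then the fiber over a word on $B\setminus w$ contains $m$ intervals and at most $m-1$ points, so its integral is positive. This is a contradiction.
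\end{proof}

The next lemma is the main step. It adjoins the rule $<$ and, at the same time, reduces any $n$ to $n=1$.

\begin{lemma}\label{pin}
Let $\Gamma$ be $n$-positive without loops, with $\{x\neq y\}$ available. Suppose that some $R\in\Gamma$ is not unordered. Then $\Gamma\cup\{<\}$ is $1$-positive without loops.
\end{lemma}

\begin{proof}
Let $k$ be the arity of $R$ and let $P=[n(4k+2)]$. The set of injective points of $\X^P$ is available. Choose finitely many elements of $\C(P)$ that span $\A(P)$, and maximize them one after the other on this set. We get an available set $E$ of injective points on which every element of $\A(P)$ is constant. Fix $p\in E$. Every cell of $E$ has sign $+1$, so $\langle\one_E\varphi\rangle$ is a positive multiple of $\varphi(p)$. Hence
\begin{equation}\label{pointwise}
\varphi(p)\geq0\quad\text{for all }\varphi\in\C(P).
\end{equation}
For any map $\pi:[k]\to P$, injective or not, we have
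$$R(z_{\pi(1)},\dots,z_{\pi(k)})=\int_{x_1,\dots,x_k}R(x_1,\dots,x_k)\prod_{i=1}^k\big([x_i\neq z_{\pi(i)}]-1\big).$$
This function of $z$ is thus in $\A(P)$, and so it is constant on $E$.

Number $P$ so that $p_1<p_2<\cdots$. For some $j$, the points $p_{j-2k},\dots,p_{j+2k+1}$ lie in the same interval of $\X$. Let $J=(p_{j-1},p_{j+2})$ and $Q=P\setminus\{j,j+1\}$. We call \textit{markers} the points $p_i$ with $i\in Q$; there are at least $2k$ of them on each side of $J$. Write $\one_E=L(q;x,y)$, where $q\in\X^Q$ and $x,y$ are the coordinates $j$ and $j+1$. We claim that
\begin{equation}\label{L}
L(p_{|Q};x,y)=[x,y\in J\text{ and }x<y].
\end{equation}
If $x<y$ in $J$, we are in the cell of $p$, so $L=1$. Conversely, suppose that $L=1$. Then $x$, $y$ and the markers are distinct. Moreover, in a tuple made of $p_j$, $p_{j+1}$ and markers, replacing $p_j$ by $x$ and $p_{j+1}$ by $y$ does not change the value of $R$.

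Suppose that $x\notin J$. The two sides being similar, say $x<p_{j-1}$. Let $F=(F_1,\dots,F_l)$ be any composition of $[k]$ and let $2\leq i\leq l$. Color $F_i$ with $p_j$ and the later parts with increasing markers above $J$.
\begin{itemize}
\item If at least $k$ markers are below $x$, color $F_1,\dots,F_{i-2}$ increasingly with such markers, and $F_{i-1}$ with $p_{j-1}$. The replacement shows that $R$ is invariant under exchanging $F_{i-1}$ and $F_i$.
\item Otherwise at least $k$ markers lie between $x$ and $J$. Color $F_1,\dots,F_{i-1}$ increasingly with them. The replacement shows that $R$ is invariant under moving $F_i$ to the front.
\end{itemize}
Each of these two families of moves generates all reorderings, so $R$ would be unordered. Hence $x\in J$, and in the same way $y\in J$. If $y<x$, we color $F_{i-1}$ with $p_j$, $F_i$ with $p_{j+1}$ and the other parts with markers, and again $R$ would be unordered. This proves \eqref{L}.

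Let $C(q;x)=\int_yL(q;x,y)$, so that $C(p_{|Q};x)=[x\in J]$. Let $H$ be a loopless $(\Gamma\cup\{<\})$-hypergraph over $I$, and let $H'$ be obtained by deleting its edges of rule $<$. The function
$$\varphi(q)=\int_{I}\Phi_{H'}(x)\prod_{v\in I}C(q;x_v)\prod_{(<;u,v)\in H}L(q;x_u,x_v)$$
is in $\C(Q)$, hence in $\C(P)$. By \eqref{L}, its value at $p$ is the integral of $\Phi_H$ over $J^I$. Since $J$ is a single open interval, this is $\bchi(H)(1)$, and we conclude by \eqref{pointwise}.
\end{proof}

Unordered rules are treated directly.

\begin{lemma}\label{unord}
Let $\Gamma$ be $n$-positive without loops, with $\{x\neq y\}$ available. Every open unordered rule $R\in\Gamma$ is a disjoint union of poset cones.
\end{lemma}

\begin{proof}
We may assume $R\neq\emptyset$, and we view $R$ as a set of partitions of $[k]$ closed under refinement. If all the finest partitions outside $R$ have $k-1$ blocks, then $R$ describes the proper colorings of a graph. It is then the union of the poset cones of the acyclic orientations of this graph.

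Otherwise, let $\pi$ be a finest partition outside $R$ with at most $k-2$ blocks. Choose a non singleton block $B$ of $\pi$ and $w\in B$. Let $Y=[k]\setminus B$ and let $B^1,\dots,B^k$ be disjoint copies of $B\setminus w$. The blocks of $\pi$ in $Y$ and the sets $B^i$ form a partition $\rho$, which has a non singleton block. Let $E$ be the available set where variables from different blocks of $\rho$ take different values, and let
$$\varphi=\int_w\ \prod_{y\in Y}[w\neq y]\ \prod_{i=1}^kR(Y,B^i,w).$$
On $E$, and for $w$ distinct from the values on $Y$, the tuple $(Y,B^i,w)$ induces a refinement of $\pi$. So $R$ vanishes on it only when it induces $\pi$ itself. Therefore, on $E$,
$$\varphi=n+\#\{\text{values on }Y\}+[\text{each block of $\pi$ in $Y$ is constant}]\cdot\#\{i\,|\,B^i\text{ is constant}\}.$$
Since $|Y|<k$, this is maximal exactly at the points that induce the partition $\rho$. This contradicts points 2 and 3 of Lemma \ref{cone}.
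\end{proof}

\subsection{Local conditions}

We consider the following conditions on a rule $R$ of arity $k$, where $\alpha$, $\beta$ and $\gamma$ stand for sequences of singletons.
\begin{itemize}
\item[(A1)] If $l(F)\leq k-2$ and all the proper refinements of $F$ are in $R$, then $F\in R$.
\item[(A2)] If $\alpha(xy)\beta zw\gamma$ and $\alpha xy\beta(zw)\gamma$ are in $R$, then $\alpha(xy)\beta(zw)\gamma\in R$.
\item[(A3)] If $\alpha(xy)z\beta$, $\alpha y(xz)\beta$ and $\alpha(yz)x\beta$ are in $R$, then $\alpha(xyz)\beta\in R$.
\end{itemize}
For open rules, the first two conditions are invariant under reversal. The third one is not.

Suppose that $\Gamma$ contains $<$ and is $1$-positive without loops. For $R\in\Gamma$ and a composition $F$, let $R_F$ be the product of $R$ with all the $[u<v]$ such that the part of $u$ precedes that of $v$ in $F$. This gadget is the indicator function of the refinements of $F$ that lie in $R$. A variable in a singleton part of $F$ ranges over an open interval, so integrating it simply erases it. Erasing all of them gives a gadget which we call the \textit{local function of $R$ at $F$}.

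\begin{lemma}\label{local}
Let $\Gamma$ be a set of open rules which contains $<$ and is $1$-positive without loops. Then all its rules satisfy (A1) and (A2). Moreover, either they all satisfy (A3), or their reverses all do.
\end{lemma}

\begin{proof}
Suppose that (A1) fails at $F$, and take $w$ in a non singleton part. The function $\int_wR_F$ equals $2$ on the composition obtained from $F$ by erasing $w$, and it is at most $1$ elsewhere. This composition is not a word, which contradicts points 2 and 3 of Lemma \ref{cone}.

Suppose that (A2) fails, and let $\rho(x,y;z,w)$ be the local function at $\alpha(xy)\beta(zw)\gamma$. It is supported on $\max(x,y)<\min(z,w)$. There it is given by $\rho_<(z,w)$, $\rho_=(z,w)$ or $\rho_>(z,w)$, according to the relation between $x$ and $y$. Since $R$ is open, $\rho_<$ is identically $1$. Also $\rho_=$ is either $[z<w]$ or $[z\neq w]$. Hence
$$g(u,w)=\int_v\int_{x,y}\rho(x,y;u,v)\,\rho(y,x;v,w)=\int_v\big(\rho_>(v,w)+\rho_>(u,v)-\rho_=(u,v)\rho_=(v,w)\big).$$
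The first two terms have constant integrals. The integral of $\rho_=(u,v)\rho_=(v,w)$ is $[u<w]$ in the first case and $2+[u\neq w]$ in the second. So $g$ is not constant and is maximal at $u=w$, contradicting point 4 of Lemma \ref{cone}.

Suppose that some rule fails (A3), and let $\rho(x,y,z)$ be its local function at $\alpha(xyz)\beta$. It equals $1$ when $y<\max(x,z)$, and $0$ when $x=y=z$. We claim that it vanishes whenever $y=\max(x,z)$. If not, then up to exchanging $x$ and $z$ it equals $1$ for $x<y=z$. By openness it then equals $1$ everywhere outside $z\leq x\leq y$. So $\int_x\rho$ is $1$ for $z>y$, is $2$ for $z=y$, and lies between $1$ and $3$ for $z<y$. As $2^2>3$, this contradicts point 4 of Lemma \ref{cone}. Thus
$$\rho(x,y,z)=[y<\max(x,z)]+[y>\max(x,z)]\,\varepsilon(x,z)$$
for some function $\varepsilon$. If the reverse of some rule also fails (A3), the mirror argument gives a gadget
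$$\rho'(x,y,z)=[y>\min(x,z)]+[y<\min(x,z)]\,\varepsilon'(x,z).$$
Since $\min(a,c)\leq a\leq\max(a,b)$, we have
$$\int_t\rho(a,t,b)\,\rho'(a,t,c)=\varepsilon'(a,c)+\varepsilon(a,b)+1-[b\leq a\leq c].$$
Integrating over $a$ gives a constant plus $[b\leq c]$. Once more this contradicts point 4 of Lemma \ref{cone}.
\end{proof}

\begin{lemma}\label{global}
An open rule that satisfies (A1), (A2) and (A3) is ascending.
\end{lemma}

\begin{proof}
Let $R$ be an open rule on $V$ satisfying (A2) and (A3). Say that the words $\alpha xy\beta$ and $\alpha yx\beta$ are \textit{linked} if $\alpha(xy)\beta\in R$. This defines a graph on the words of $R$. We prove the following by induction on $|V|$, the case $|V|\leq1$ being clear.

\medskip
\noindent$(*)$ \textit{Each connected component $C$ of this graph is the set of words of a cone $K(\U^C)$, and two words of $C$ that differ by an adjacent transposition are linked.}
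\medskip

For $v\in V$, the rule $R/v=\{F\,|\,vF\in R\}$ satisfies the same hypotheses. A \textit{piece} is a pair $(v,D)$ where $D$ is a component for $R/v$, and we identify it with the set of words $vD$. The component $C$ is a disjoint union of pieces. Two pieces are \textit{adjacent} if a word $uv\beta$ of one is linked to the word $vu\beta$ of the other. We write $D/v=\{\beta\,|\,v\beta\in D\}$.

\textit{Step 1. If $(u,D)$ and $(v,D')$ are adjacent, then $D/v=D'/u$, and $(uv)\beta\in R$ for all $\beta$ in this set.} By induction and Lemma \ref{front}, the words $uv\beta$ with $\beta\in D/v$ are connected by links that do not move $u$ or $v$. Suppose that $(uv)\beta\in R$ and that $uv\beta$ is joined to $uv\beta'$ by such a link. By (A2) and openness, $(uv)\beta'\in R$ and $vu\beta$ is linked to $vu\beta'$. Starting from the link between the two pieces, we get $D/v\subseteq D'/u$ and the claim on walls. The other inclusion is symmetric.

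\textit{Step 2. Any two pieces of $C$ are adjacent.} Let $(y,D)$ be adjacent to two distinct pieces $(x,D')$ and $(z,D'')$. If $x=z$, then $D'/y=D/x=D''/y$ is non empty and so $D'=D''$, which is excluded. Thus $x$ and $z$ are distinct and both begin words of $D$. By Lemma \ref{front}, there is $\beta$ such that $xz\beta$ and $zx\beta$ are in $D$, and by induction $y(xz)\beta\in R$. By Step 1, $(xy)z\beta$ and $(yz)x\beta$ are in $R$, with $yz\beta\in D'$ and $yx\beta\in D''$. Now (A3) gives $(xyz)\beta\in R$. Hence $zy\beta\in D'$, $xy\beta\in D''$ and $(xz)y\beta\in R$, so the two pieces are adjacent. Since $C$ is connected, the claim follows.

In particular the pieces of $C$ have distinct first letters, and we write them $(v,D_v)$. The second part of $(*)$ follows by induction for transpositions that fix the first letter, and from Steps 1 and 2 for the others.

\textit{Step 3. If $v$ begins a word of $C$, then moving $v$ to the front of any word of $C$ gives a word of $C$.} Let $u\gamma\in C$ with $u\neq v$, and let $\beta$ be $\gamma$ with $v$ deleted. By Step 2, $v$ begins a word of $D_u$. So $v\beta\in D_u$ by Lemma \ref{front}, and $vu\beta\in C$ by Step 1.

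Define $\U^C$ as follows: a set releases $w$ if it contains the set of predecessors of $w$ in some word of $C$. Clearly $C\subseteq K(\U^C)$. Conversely, let $v\gamma$ be a word of $K(\U^C)$. The empty set releases $v$, so $v$ begins a word of $C$. For each $w\neq v$, there is a word of $C$ in which the predecessors of $w$ are among its predecessors in $v\gamma$. By Step 3 we can take this word to begin with $v$. Hence the predecessors of $w$ in $\gamma$ release $w$ in $\U^{D_v}$. So $\gamma\in D_v$ and $v\gamma\in C$. This proves $(*)$.

Finally, assume (A1) as well. The cones $K(\U^C)$ are open and share no word, so they are disjoint. If $F\in R$, the words refining $F$ are connected by links, so $F$ lies in one of these cones by \eqref{words}. Conversely, every $F\in K(\U^C)$ is in $R$. This holds for words and walls by $(*)$, and in general by (A1) and induction on $|V|-l(F)$.
\end{proof}

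\subsection{The classification}

We are now ready for the main result of the paper.

\begin{theorem}[Classification theorem]\label{main}
For any set of rules $\Gamma$, the following are equivalent.
\begin{enumerate}
\item $\Gamma$ is ascending or descending, so that Theorem \ref{recip} applies.
\item $\Gamma$ is $n$-positive for every $n\geq1$.
\item $\Gamma$ is $n$-positive for some $n\geq1$.
\item The rules of $\Gamma$ are open and $\Gamma$ is $1$-positive without loops.
\item The rules of $\Gamma$ are open and satisfy (A1) and (A2), and either they all satisfy (A3) or their reverses all do.
\end{enumerate}
If $\Gamma$ contains $\neq$, the integer $1$ in point 4 can be replaced by any $n\geq1$.
\end{theorem}

\begin{proof}
By Theorem \ref{recip}, point 1 implies points 2, 3 and 4. It also implies point 5, by Lemma \ref{local} applied to $\Gamma\cup\{<\}$, which is again ascending or descending. Point 5 implies point 1 by Lemma \ref{global}, and point 2 implies point 3.

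Next we show that point 1 follows from the hypothesis
\begin{center}
(H)\quad the rules are open, $\Gamma$ is $n$-positive without loops, and $\{x\neq y\}$ is available.
\end{center}
If all the rules are unordered, this is Lemma \ref{unord}. Otherwise $\Gamma\cup\{<\}$ is $1$-positive without loops by Lemma \ref{pin}, and Lemmas \ref{local} and \ref{global} apply. This proves the last sentence of the theorem. It also shows that point 4 implies point 1: either all the rules are empty or full, or (H) holds by Lemma \ref{neq}.

Assume finally point 3. Let $H$ be a hypergraph and $u\neq v$ two of its vertices. Let $H^+$ be obtained by adding the edge $(\neq;u,v)$, and $H/uv$ by identifying $u$ and $v$. We have $\chi(H^+)=\chi(H)-\chi(H/uv)$, and so
$$\bchi(H^+)=\bchi(H)+\bchi(H/uv).$$
An edge $(\neq;u,u)$ makes $\chi$ vanish. By induction on the number of edges of rule $\neq$, the set $\Gamma\cup\{\neq\}$ is $n$-positive. Let $\Gamma'$ consist of $\neq$, the rules of $\Gamma$, and the rules obtained from them by identifying variables. Then $\Gamma'$ is $n$-positive as well, and it remains to show that its rules are open, so that it satisfies (H).

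Suppose that $R\in\Gamma'$ is not open. There are $F\in R$ and $G\notin R$ such that $G$ is obtained by splitting one part of $F$ in two. Identifying the variables in each part of $G$ gives $R'\in\Gamma'$ with $\alpha(xy)\beta\in R'$ and $\alpha xy\beta\notin R'$.
\begin{itemize}
\item If $R'$ is unordered, it contains no word. Multiply it by $[u\neq v]$ for all the pairs $\{u,v\}$ other than $\{x,y\}$. We get an available set on which $x=y$ and no other equality holds.
\item Otherwise $\Gamma'\cup\{<\}$ is $1$-positive without loops by Lemma \ref{pin}. The local function $\rho$ of $R'$ at $\alpha(xy)\beta$ satisfies $\rho(x,y)\rho(y,x)=[x=y]$.
\end{itemize}
Both cases contradict point 3 of Lemma \ref{cone}.
\end{proof}

\begin{example}
The two classes cannot be mixed. The rule $t>\min(a,c)$ is ascending and the rule $t<\max(a,b)$ is descending. Imposing both and integrating over $t$ and $a$ gives, for $n=1$, the gadget $g(b,c)=1+[b\leq c]$. The product $g(b,c)^2g(c,b)^2$ comes from a loopless hypergraph $H$ with $10$ vertices and $8$ edges, and $\bchi(H)(1)=4+4-16=-8$.
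\end{example}

\section{Application to particular rules}

\subsection{Symmetric rules}

For a symmetric rule the order of the vertices in an edge plays no role, so loopless hypergraphs are hypergraphs in the usual sense. For $S\subseteq[k-1]$, let $R_{k,S}$ be the following rule: once the $k$ colors are sorted as $c_{(1)}\leq\dots\leq c_{(k)}$, we have $c_{(i)}<c_{(i+1)}$ for all $i\in S$. The rule of \cite{AKT} is $M_k=R_{k,\{k-1\}}$.

\begin{corollary}\label{sym}
Let $R$ be a non empty symmetric rule of arity $k$ and let $n\geq1$. Then $\{R\}$ is $n$-positive if and only if $R=R_{k,S}$ for some $S$. If $R$ is open and not of this form, some ordinary $k$-uniform hypergraph $H$ has $\bchi(H)(1)<0$.
\end{corollary}

\begin{proof}
The rule $R_{k,S}$ is a disjoint union of poset cones, one for each composition of $[k]$ whose cuts are at the positions in $S$. By Theorem \ref{main}, it remains to show that a non empty symmetric rule which is ascending or descending is of this form. Up to reversal we may assume that it is ascending. It is open, so by symmetry it contains all the words.

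Let $F$ be a composition such that all the walls refining $F$ are in $R$. The two words of such a wall lie in the same cone. Hence all the words refining $F$ lie in one cone, and $F\in R$ by \eqref{words}. So $F\in R$ if and only if all the walls refining $F$ are in $R$. By symmetry, whether a wall is in $R$ depends only on the position of its double part. Thus $R=R_{k,S}$, where $S$ is the set of positions of the walls outside $R$.
\end{proof}

So exactly $2^{k-1}$ of the $2^{2^{k-1}}-1$ non empty symmetric rules of arity $k$ have a reciprocity theorem. They are those for which the generating function of the colorings of one edge is a fundamental quasisymmetric function.

\begin{example}
For $k\geq3$, the rules ``the edge is not monochromatic'' and ``some color appears exactly once'' are open, contain all the walls and are not full. Hence neither the usual colorings nor the conflict-free colorings of $k$-uniform hypergraphs satisfy reciprocity. For the first rule, see also \cite{ZD}.
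\end{example}

\subsection{Monochromatic or rainbow edges}

For $k\geq3$, let $T_k$ be the rule ``the colors are all equal or pairwise distinct''. It is not open. The next result therefore shows that one can neither forbid loops in point 3 of Theorem \ref{main} nor drop openness in point 4.

\begin{proposition}\label{exotic}
If $\Gamma$ is ascending, then $\Gamma\cup\{T_k\,|\,k\geq3\}$ is $n$-positive without loops for all $n\geq1$.
\end{proposition}

\begin{proof}
Call \textit{special} the edges with a rule $T_k$. We allow the other edges to repeat vertices, and we argue by induction on the number of special edges. If there are none, Theorem \ref{recip} applies.

Say that $W\subseteq I$ is \textit{saturated} if it contains every special edge that has two vertices in $W$. Take $W$ minimal among the saturated sets containing a special edge. Let $G$ be the graph on $W$ in which two vertices are adjacent when they share a special edge. The component of $G$ containing a special edge is saturated, so $G$ is connected.

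Consider a coloring that satisfies the special edges in $W$. If one of them is monochromatic, then its color class in $W$ is saturated, and so equals $W$. Hence these edges are satisfied exactly when the coloring is proper for $G$ or constant on $W$. By M\"obius inversion, the indicator function of this event is
$$\sum_\pi m_\pi\,[\text{the coloring is constant on each block of }\pi].$$
Here $\pi$ runs over the lattice of partitions of $W$ into connected subsets of $G$, and $m_\pi=\mu(\hat0,\pi)+[\pi=\{W\}]$. By Rota's sign theorem for geometric lattices \cite{Rot}, we have $(-1)^{|W|-|\pi|}\mu(\hat0,\pi)\geq1$. So $(-1)^{|W|-|\pi|}m_\pi\geq0$.

Let $H_\pi$ be obtained from $H$ by deleting the special edges in $W$ and identifying the vertices in each block of $\pi$. The remaining special edges have at most one vertex in $W$, so they still do not repeat a vertex. By induction,
$$\bchi(H)(n)=\sum_\pi(-1)^{|W|-|\pi|}m_\pi\,\bchi(H_\pi)(n)\geq0.\qedhere$$
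\end{proof}

\bigskip
\noindent{\bf Concluding remarks}

Theorem \ref{main} is complete when edges may repeat vertices, and also for open rules on loopless hypergraphs if reciprocity is required for all $n$. Two cases remain for loopless hypergraphs. We have not classified the non open rules, for which Proposition \ref{exotic} shows that the answer is different. We also do not know whether positivity at a single $n\geq2$ suffices for open rules when $\neq$ is not in $\Gamma$.

Our rules take the values $0$ and $1$ and are imposed edge by edge, and our sign is always $(-1)^{|I|}$. The characters of \cite{Kar} and the face counts of \cite{Reh} extend \cite{AKT} in other directions, which the classification does not cover. It would be interesting to have a similar result for rules with real weights. Already for graphs, this would contain the problem of the sign of the Tutte polynomial on the hyperbolas $(x-1)(y-1)=-n$ \cite{JS}, \cite{GJ}.

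\end{document}
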